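\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand\Cm{\mathbb{C}}
\newcommand\Rm{\mathbb{R}}
\newcommand\Nm{\mathbb{N}}
\newcommand\Sm{\mathbb{S}}
\newcommand\Bm{\mathbb{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\wtH{\widetilde{H}}
\newcommand\Diff{\mathrm{Diff}_{\mathrm b}}
\newcommand\Op{\mathrm{Op}}
\newcommand\supp{\operatorname{supp}}

\title{The $C^\infty$-isomorphism property for singularly-weighted X-ray transforms on all simple manifolds}
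\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Mazzeo and Monard on singularly weighted normal operators of the geodesic X-ray transform. On every simple manifold $M$ of dimension $n\ge2$ and for every $\gamma>-1$, the operator $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ is an isomorphism of $C^\infty(M)$. This holds for all boundary defining functions $d$ and all admissible $t$, and also for $t=\mu$. We further show that the operator is an isomorphism, at every real order, between two Hilbert scales that do not depend on the metric. In particular, on every simple surface, $I_0^\sharp\mu^{-1}I_0$ maps the Zernike--Sobolev space $\wtH^s$ isomorphically onto $\wtH^{s+1}$. The results extend to injective transforms with invertible matrix weights, and they yield a range characterization.
\end{abstract}

\section{Introduction}

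Recovering a function from its integrals along geodesics is the basic linear problem of transmission and travel-time tomography, see \cite{IM,PSU}. Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$. We assume that it is \emph{simple}: its boundary is strictly convex, and it has neither trapped geodesics nor conjugate points. With $\nu$ the inner unit normal, put $\mu(x,v)=g(v,\nu_x)$ on $\partial SM$. Let $\partial_+SM=\{\mu\ge0\}$ and $\partial_0SM=\{\mu=0\}$, and let $d\Sigma$ be the Sasaki measure on $\partial SM$. If $\ell_{x,v}$ is the geodesic issued from $(x,v)$ and $\tau$ is its exit time, the X-ray transform and the backprojection are
\[
I_0f(x,v)=\int_0^{\tau(x,v)}f(\ell_{x,v}(r))\,dr,\qquad I_0^\sharp w(x)=\int_{S_xM}w(\ell_{x,v})\,dS(v).
\]
Here functions on $\partial_+SM$ are viewed as functions of oriented geodesics. The transform $I_0$ is injective on $C^\infty(M)$, see \cite{Muk} and \cite[Chapter 4]{PSU}.

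Inside $M$, the operator $I_0^\sharp I_0$ is elliptic and pseudodifferential of order $-1$ \cite{SU}. At the boundary it creates logarithms, so it does not act on $C^\infty(M)$. Yet the statistical theory of X-ray inversion calls for normal operators that are invertible up to the boundary \cite{MNP19,MNP21}. Mazzeo and Monard \cite{MM} showed that suitable weights remove the logarithms. If $d$ is a boundary defining function for $M$ and $t$ is an $\alpha$-boundary defining function for $\partial_+SM$ (see Section \ref{ssec:prelim}), then $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ preserves $C^\infty(M)$ for all $\gamma>-1$. They proposed the following.

\begin{conjecture}[\cite{MM}, see also {\cite[Conjecture 1.1]{MMZ}}]\label{conj}
For each simple manifold, each $d$ and each $\gamma>-1$, some choice of $t$ makes $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ an isomorphism of $C^\infty(M)$.
\end{conjecture}

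Monard, Nickl and Paternain \cite{MNP19} had settled the case $\gamma=-1/2$. There $t$ drops out, and the operator extends across $\partial M$ and satisfies a transmission condition. Monard \cite{Mon20} treated $\gamma=0$ on simple geodesic disks of constant curvature. Mishra, Monard and Zou \cite{MMZ} then covered all $\gamma>-1$ on these disks, using an explicit singular value decomposition. The survey \cite{Mon24} describes these results and asks for sharp Hilbert scales in general geometry. More recent work concerns the hyperbolic disk \cite{EMZ}, tensors on the Euclidean disk \cite{KM}, and forward mapping properties of the Radon transform on the ball \cite{Han}. For $\gamma\neq-1/2$, we know of no earlier case of the conjecture in variable curvature.

This article proves Conjecture \ref{conj} in all dimensions and for \emph{every} choice of $t$ (Theorem \ref{thm:smooth}). We deduce it from a sharp statement: the operator is an isomorphism between exactly the same Hilbert scales as its Euclidean counterpart on the unit ball (Theorem \ref{thm:scale}). Matrix weights are allowed as well (Theorem \ref{thm:weights}).

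In general there is no explicit eigenbasis, and for $\gamma\ne-1/2$ the operator does not extend pseudodifferentially across $\partial M$. We therefore work with quadratic forms, in two steps. First, we show that the weighted $L^2$ norm of one injective X-ray transform controls a large class of sesquilinear forms, built from any other simple metric (Proposition \ref{prop:comp}). The proof groups short geodesics dyadically by depth and rescales each group parabolically. Second, we show that this class is stable under commutation with vector fields tangent to $\partial M$, and we compute the commutator with a degenerate elliptic operator $\cL$. This gives a priori estimates of all orders, and the method of continuity connects the given operator to the Euclidean one.

Several ingredients come from earlier work. The resolution of short geodesics in Section \ref{sec:forms} is a two-point version of the one in \cite{MNP21,MM}. The symbol computation in Lemma \ref{lem:dom} is standard, see \cite{SU,FSU}. The right inverse of the backprojection in Lemma \ref{lem:weak} follows Pestov and Uhlmann \cite{PU}. Lemma \ref{lem:intertwine} is an approximate form of the exact intertwining relations of \cite{Maass,Mon20,MMZ}, and the use of $\cL$ to grade $C^\infty$ comes from \cite{Mon20,MMZ}.

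\section{Statement of the main results}

\subsection{Preliminaries}\label{ssec:prelim}

The scattering relation is the involution of $\partial SM$ that exchanges the two ends of each geodesic. The space $C^\infty_{\alpha,+}$ (resp.\ $C^\infty_{\alpha,-}$) consists of the functions on $\partial_+SM$ whose even (resp.\ odd) extension under this involution is smooth on $\partial SM$. Following \cite{MM}, an \emph{$\alpha$-boundary defining function}, or $\alpha$-bdf, is a boundary defining function for $\partial_+SM$ that lies in $C^\infty_{\alpha,-}$. The exit time $\tau$ is one. In general $\mu$ is not.

A simple manifold is diffeomorphic to the closed unit ball $\Bm\subset\Rm^n$. We fix \emph{any} diffeomorphism and identify $M$ with $\Bm$. Fix $\gamma>-1$, and set
\[
\rho=1-|x|^2,\qquad H=L^2(\Bm,\rho^\gamma dx),\qquad Y_{ij}=x_i\partial_j-x_j\partial_i .
\]
We have $H=\bigoplus_{k\ge0}\cV_k$, where $\cV_k$ consists of the polynomials of degree $k$ that are orthogonal to all polynomials of lower degree. We write $f_k$ for the component of $f$ in $\cV_k$. The operator
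\begin{equation}\label{eq:L}
\begin{split}
\cL&=-\rho^{-\gamma}\operatorname{div}(\rho^{\gamma+1}\nabla)-\sum_{i<j}Y_{ij}^2+(\gamma+\tfrac n2)^2\\
&=-\Delta+(x\cdot\nabla)^2+(2\gamma+n)\,x\cdot\nabla+(\gamma+\tfrac n2)^2
\end{split}
\end{equation}
is $H$-symmetric on $C^\infty(\Bm)$. It acts on $\cV_k$ as $\Lambda_k^2$, where $\Lambda_k=k+\gamma+n/2$, see \cite[Section 5.2]{DX}.

Let $N_e$ be the operator $I_0^\sharp\mu^{-2\gamma-1}I_0\rho^\gamma$ for the Euclidean metric. With $x_0=x-(x\cdot v)v$, it is given by
\[
N_ef(x)=\int_{\Sm^{n-1}}\int_{-1}^1f\big(x_0+\lambda\sqrt{1-|x_0|^2}\,v\big)(1-\lambda^2)^\gamma\,d\lambda\,dv .
\]
Odd powers of $\lambda$ integrate to zero, so $N_e$ maps polynomials to polynomials without raising the degree. Since it is also symmetric and positive definite on $H$, it restricts to a positive definite operator on each $\cV_k$. For $s\in\Rm$, we define $\wtH^{s,\gamma}$ and $\cH^s_\pm$ as the completions of the polynomials for the norms
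\begin{equation}\label{eq:scales}
\|f\|_{\wtH^{s,\gamma}}^2=\sum_k\Lambda_k^{2s}\|f_k\|_H^2,\qquad
\|f\|_{s,\pm}^2=\sum_k\Lambda_k^{2s}\langle N_e^{\pm1}f_k,f_k\rangle_H .
\end{equation}
Thus $N_e\colon\cH^s_+\to\cH^s_-$ is unitary, and $\cH_-^{-s}$ is the dual of $\cH^s_+$ for the pairing of $H$. For $n=2$, $\wtH^{s,\gamma}$ is the scale of \cite{MMZ}. On $\Cm^m$-valued functions, all these definitions apply componentwise.

\subsection{Main results}

\begin{theorem}\label{thm:smooth}
Let $(M,g)$ be simple, of dimension $n\ge2$, and let $\gamma>-1$. Let $d$ be any boundary defining function for $M$. Let $t$ be any $\alpha$-bdf, or let $t=\mu$. Then $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ is an isomorphism of $C^\infty(M)$.
\end{theorem}

\begin{theorem}\label{thm:scale}
Under the same assumptions, $I_0^\sharp t^{-2\gamma-1}I_0d^\gamma$ extends to an isomorphism $\cH^s_+\to\cH^s_-$ for every $s\in\Rm$. Moreover,
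\begin{equation}\label{eq:stab}
C^{-1}\|f\|_{0,+}\le\|I_0(d^\gamma f)\|_{L^2(\partial_+SM,\,\mu^{-2\gamma}d\Sigma)}\le C\|f\|_{0,+},\qquad f\in H.
\end{equation}
\end{theorem}

For a smooth $m\times m$ matrix function $b$ on $SM$ and a $\Cm^m$-valued function $f$, put
\[
I_bf(\ell)=\int b(\ell(r),\dot\ell(r))f(\ell(r))\,dr,\qquad I_b^\sharp w(x)=\int_{S_xM}b(x,v)^*w(\ell_{x,v})\,dS(v).
\]
From now on the subscript $0$ in $I_0$ is reserved for the unweighted transform.

\begin{theorem}\label{thm:weights}
Let $(M,g)$, $\gamma$ and $d$ be as above, and let $t$ be an $\alpha$-bdf. Let $W\in C^\infty(SM;GL_m(\Cm))$ be such that $I_W$ is injective on $C^\infty(M;\Cm^m)$. Then Theorems \ref{thm:smooth} and \ref{thm:scale} hold with $I_W,I_W^\sharp$ in place of $I_0,I_0^\sharp$.
\end{theorem}

\subsection{Consequences of Theorems \ref{thm:smooth}--\ref{thm:weights}}

\subsubsection{Range characterization}

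The next statement is the analogue on simple manifolds of the moment conditions in \cite[Theorem 4]{MMZ}.

\begin{corollary}\label{cor:range}
Let $t$ be an $\alpha$-bdf. A function $\psi\in t^{2\gamma+1}C^\infty_{\alpha,+}$ belongs to $I_0d^\gamma(C^\infty(M))$ if and only if it is orthogonal in $L^2(t^{-2\gamma-1}\mu\,d\Sigma)$ to every $\psi'\in t^{2\gamma+1}C^\infty_{\alpha,+}$ with $I_0^\sharp t^{-2\gamma-1}\psi'=0$.
\end{corollary}

\subsubsection{Simple surfaces}

For $n=2$ the norms \eqref{eq:scales} are explicit. By \cite[Theorem 1]{MMZ}, $N_e$ is diagonal in the orthonormal basis of generalized Zernike polynomials $\widehat{Z^\gamma_{k,l}}\in\cV_k$, $0\le l\le k$. Its eigenvalues are
\begin{equation}\label{eq:eig}
2^{2\gamma+2}\pi\binom kl\frac{\Gamma(k-l+\gamma+1)\Gamma(l+\gamma+1)}{\Gamma(k+2\gamma+2)}\asymp\frac{(l+1)^\gamma(k-l+1)^\gamma}{(k+1)^{2\gamma+1}} .
\end{equation}
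The estimates proved in \cite{Mon20,MMZ} on the disk then hold on all simple surfaces, with the same exponents.

\begin{corollary}\label{cor:surf}
Let $n=2$ and $s\in\Rm$. In the setting of Theorem \ref{thm:smooth}, all $f\in C^\infty(M)$ satisfy
\[
C^{-1}\|f\|_{\wtH^{s-\max(1,1+\gamma),\gamma}}\le\|I_0^\sharp t^{-2\gamma-1}I_0d^\gamma f\|_{\wtH^{s,\gamma}}\le C\|f\|_{\wtH^{s-\min(1,1+\gamma),\gamma}} .
\]
Moreover, $I_0^\sharp\mu^{-1}I_0\colon\wtH^{s,0}\to\wtH^{s+1,0}$ is an isomorphism.
\end{corollary}

\subsubsection{Attenuated transforms}

Let $\Theta$ be the sum of a skew-Hermitian matrix one-form and a skew-Hermitian matrix function on $M$. Let $X$ be the geodesic vector field. The attenuated transform is $I^\Theta f=u|_{\partial_+SM}$, where $(X+\Theta)u=-f$ and $u$ vanishes on outgoing vectors. For the Euclidean disk and matrix functions $\Theta$ supported in the interior, the $C^\infty$ statement below was proved in \cite{MNP21}.

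\begin{corollary}\label{cor:att}
Let $(M,g)$ be a simple surface and $t$ an $\alpha$-bdf. Let $(I^\Theta)^\sharp$ be the adjoint of $I^\Theta\colon L^2(M)\to L^2(\mu\,d\Sigma)$. Then $(I^\Theta)^\sharp t^{-1}I^\Theta$ is an isomorphism of $C^\infty(M;\Cm^m)$, and an isomorphism $\wtH^{s,0}\to\wtH^{s+1,0}$ for all $s\in\Rm$.
\end{corollary}

\subsubsection*{Outline}

Section \ref{sec:setup} introduces coordinates for short geodesics and reduces the theorems to a statement about one operator $N$. Section \ref{sec:comp} proves the comparison of forms. Section \ref{sec:iso} proves the theorems and the corollaries. Each of the last two sections first gives the argument assuming some lemmas, and then proves those lemmas.

\section{Short geodesics and some operators}\label{sec:setup}

Throughout, $\beta=\gamma+\frac12>-\frac12$. Near $\partial M$ we use the coordinates $(\rho,y)$, with $y=x/|x|$.

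\subsection{Coordinates near the glancing set}

Extend $g$ smoothly to $\Rm^n$. For small $\sigma_0>0$, the ball $M_1=\{\rho\ge-2\sigma_0\}$ is simple and the level sets $\{\rho=c\}$, $|c|\le2\sigma_0$, are strictly convex, see \cite[Section 3.8]{PSU}. We extend weights smoothly to $SM_1$, and shrink $\sigma_0$ so that $W$ stays invertible.

Let $\cG_1$ be the manifold of oriented geodesics of $M_1^\circ$, and let $\cG\subset\cG_1$ be the compact set of those that meet $M$. By Santal\'o's formula, the Liouville measure factors as $d\ell\,dr$, with $r$ the arclength and $d\ell$ a smooth positive measure on $\cG_1$. As measure spaces, $(\cG,d\ell)=(\partial_+SM,\mu\,d\Sigma)$.

Along a geodesic with $\max\rho<2\sigma_0$, the function $\rho$ has a single critical point, the \emph{apex}, and it is a nondegenerate maximum. We can therefore choose $\sigma\in C^\infty(\cG_1)$ that equals $\max\rho$ where $\max\rho\le\sigma_0$, and exceeds $\sigma_0$ elsewhere. Then $\cG=\{\sigma\ge0\}$. Let $\omega\in\partial_0SM$ be the normalized radial projection of the tangent vector at the apex. Then $(\sigma,\omega)$ are coordinates on $\{\sigma<\sigma_0\}$. By the Morse lemma with parameters, these geodesics carry a smooth parameter $z$ with
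\begin{equation}\label{eq:morse}
\rho=\sigma-z^2,\qquad Xz>0,\qquad X\rho=-2z\,Xz .
\end{equation}
Both $(\sigma,\omega,z)$ and $(\rho,\omega,z)$ are coordinates on $SM_1$ near $\partial_0SM$.

In these coordinates, $\partial SM=\{\sigma=z^2\}$ is parametrized by $(\omega,z)$. Its inward part is $\{z\le0\}$, and the scattering relation is $z\mapsto-z$. By Whitney's theorem on even functions, $C^\infty_{\alpha,+}=C^\infty(\cG)$, and every $\alpha$-bdf satisfies
\begin{equation}\label{eq:t}
t^{-2\gamma-1}=w\,\sigma^{-\beta},\qquad 0<w\in C^\infty(\cG).
\end{equation}

Now consider $t=\mu$. Since $I_0f$ is invariant under reversal of geodesics, $I_0^\sharp\mu^{-2\beta}I_0$ is unchanged if we average $\mu^{-2\beta}$ over the two orientations. Near $\partial_0SM$ we have $\mu=-z\,c(\omega,z)$ with $c$ smooth and positive. The average is therefore
\[
\tfrac12\sigma^{-\beta}\big(c(\omega,-\sqrt\sigma)^{-2\beta}+c(\omega,\sqrt\sigma)^{-2\beta}\big),
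\]
which is again of the form \eqref{eq:t}.

\subsection{The operators $T_b$ and the forms $Q_a$}\label{sec:forms}

For a smooth matrix weight $b$, set $T_bf=\sigma^{-\beta}I_b(\rho^\gamma f)$. For $\sigma<\sigma_0$, the substitution $z=\sqrt\sigma\lambda$ gives
\begin{equation}\label{eq:mean}
T_bf=\mathsf MF:=\int_{-1}^1F\big(\sigma(1-\lambda^2),\omega,\sqrt\sigma\lambda\big)(1-\lambda^2)^\gamma\,d\lambda,\qquad F(\rho,\omega,z)=\frac{bf}{Xz}.
\end{equation}
This is smooth and even in $\sqrt\sigma$. The other geodesics cross $\partial M$ transversally. Hence $T_b$ maps $C^\infty(M)$ to $C^\infty(\cG)$.

We regard $T_b$ as an operator $H\to L^2(\cG,\sigma^\beta d\ell)$. It is bounded, because $(T_1|f|)^2\le(T_11)\,T_1(|f|^2)$ and $\int T_1(|f|^2)\sigma^\beta d\ell=\int_{SM}\rho^\gamma|f|^2$. Its adjoint is $T_b^*=(\det g)^{1/2}I_b^\sharp$, which maps $C^\infty(\cG)$ to $C^\infty(M)$.

Absorb the factor $w^{1/2}$ from \eqref{eq:t} into $W$; this does not affect injectivity. Every operator in Theorems \ref{thm:smooth}--\ref{thm:weights} then takes the form
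\begin{equation}\label{eq:reduction}
(\det g)^{-1/2}\,N\,(d/\rho)^\gamma,\qquad N=T_W^*T_W,
\end{equation}
with $W$ invertible and $I_W$ injective on $C^\infty(M;\Cm^m)$. The operator $N_e$ is itself of the form $T_W^*T_W$, for the Euclidean metric.

Consider the triples $(\ell,x,x')$ with $\ell\in\cG^\circ$ and $x,x'\in\ell\cap M$. Let $\cZ$ be the compact manifold with corners obtained by adding the face $\{\sigma=0\}$, near which we use the coordinates
\[
(\sqrt\sigma,\ \omega,\ \lambda=z/\sqrt\sigma,\ \lambda'=z'/\sqrt\sigma),\qquad \lambda,\lambda'\in[-1,1].
\]
For $a\in C^\infty(\cZ;\Cm^{m\times m})$, define
\begin{equation}\label{eq:Q}
Q_a(f,f')=\int_{\cZ}a\,f(x)\cdot\overline{f'(x')}\ \rho(x)^\gamma\rho(x')^\gamma\sigma^{-\beta}\,dr\,dr'\,d\ell .
\end{equation}
The boundedness of $T_1$ shows that $Q_a$ is bounded on $H\times H$. We have $\langle T_{b'}^*T_bf,f'\rangle_H=Q_a(f,f')$ for $a=b'(x',v')^*b(x,v)$, where $v,v'$ are the velocities of $\ell$ at $x,x'$.

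\subsection{Tangential differential operators}

Let $\Diff^l$ be the $C^\infty(M)$-span of the products of at most $l$ vector fields tangent to $\partial M$. This space is closed under taking $H$-adjoints. The fields
\[
V_i=\partial_i-x_i\,x\cdot\nabla,\qquad i=1,\dots,n,
\]
are tangent to $\partial M$, and they generate all tangent fields. Indeed, if $\sum c_ix_i=\rho c$, then $\sum c_i\partial_i=\sum(c_i+cx_i)V_i$. We write $V^J$ and $Y^J$ for products of $|J|$ of the fields $V_i$ and $Y_{ij}$ respectively.

From \eqref{eq:L} we get $\rho\cL\in\Diff^2$ and, near $\partial M$,
\begin{equation}\label{eq:L0}
\cL\equiv-4L_0\mod\Diff^2,\qquad L_0=\rho\partial_\rho^2+(\gamma+1)\partial_\rho .
\end{equation}
We have $[L_0,c]\in\Diff^1$ for smooth $c$, as well as $[L_0,Y_{ij}]=0$ and $[L_0,\rho\partial_\rho]=L_0$. Induction on $l$ gives
\begin{equation}\label{eq:LD}
\cL\,\Diff^l\subset\Diff^l\,\cL+\Diff^{l+1}.
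\end{equation}

Finally, on functions of $x$ we have $X=v\cdot\nabla$, so $(X\rho)\partial_k=-2x_kX-2\sum_jv_jY_{jk}$. If $\phi$ vanishes at both ends of a geodesic, integration by parts along it gives
\begin{equation}\label{eq:ibp}
I_{bX\rho}\,\partial_k\phi=2I_{X(x_kb)}\phi-2\sum_jI_{v_jb}\,Y_{jk}\phi .
\end{equation}

\section{Comparison of forms}\label{sec:comp}

\begin{proposition}\label{prop:comp}
Let $g_1,g_2$ be simple metrics on $\Bm$. Let $W$ be an invertible weight for $g_1$ with $I_W$ injective on $C^\infty(M;\Cm^m)$. For every form $Q_a$ of the metric $g_2$, there is a constant $C$ such that
\[
|Q_a(f,f')|\le C\,\|T_Wf\|\,\|T_Wf'\|,\qquad f,f'\in H.
\]
\end{proposition}

\subsection{Outline of the proof}

By density we may take $f,f'\in C_c^\infty(M^\circ)$. Put $u=\rho^\gamma f$ and $u'=\rho^\gamma f'$. In this section $I=I_W$, $\sigma$ and $\cG$ refer to $g_1$, while $\sigma_2$ refers to $g_2$. We write
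\[
E(u)^2=\int_\cG\sigma^{-\beta}|Iu|^2\,d\ell=\|T_Wf\|^2 .
\]
The spaces $H^s$ are the usual Sobolev spaces, and $h$ runs through the numbers $2^{-j}$, $j\in\Nm$.

The basic tool is a microlocal inequality. For $A\in C_c^\infty(\Rm^n\times\Rm\times\Sm^{n-1};\Cm^{m\times m})$, let
\[
\Op(A)u(x)=\int_{\Sm^{n-1}}\int_\Rm A(x,q,\vartheta)\,u(x+q\vartheta)\,dq\,d\vartheta .
\]

\begin{lemma}\label{lem:dom}
$\Op(A)$ is a classical pseudodifferential operator of order $-1$, with principal symbol $2\pi|\xi|^{-1}\int_{\vartheta\perp\xi}A(x,0,\vartheta)\,d\vartheta$.

Fix a compact set $\cK\subset\Rm^n\times\Sm^{n-1}$, $c>0$ and $K\in\Nm$. Let $A_1,A_2$ range over a bounded subset of $C_c^\infty$, subject to the following conditions:
\begin{enumerate}
\item[(i)] $(x,\vartheta)\in\cK$ whenever $(x,0,\vartheta)\in\supp A_1$;
\item[(ii)] $A_2(x,0,\vartheta)\ge0$ everywhere, and $A_2(x,0,\vartheta)\ge c\,\mathrm{Id}$ on $\cK$;
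\item[(iii)] $\Op(A_2)\ge0$ on $L^2(\Rm^n)$.
\end{enumerate}
Then there are a real $\zeta\in C_c^\infty(\Rm^n)$ and a constant $C$, both independent of $A_1,A_2$, such that
\[
|\langle\Op(A_1)u,u'\rangle|\le C\,e(u)\,e(u'),\qquad e(u)^2=\langle\Op(A_2)u,u\rangle+\|\zeta u\|^2_{H^{-K}} .
\]
\end{lemma}

The lemma applies to X-ray transforms as follows. On a simple manifold, the equation $\exp_x(rv)=x+q\vartheta$, with $q/r>0$, defines a diffeomorphism $(r,v)\mapsto(q,\vartheta)$ onto its image, smooth in $x$. Let $a$ be a smooth, compactly supported function of triples $(\ell,x,x')$ in $M_1^\circ$. Santal\'o's formula and this change of variables give
\begin{equation}\label{eq:polar}
\int a\,u(x)\cdot\overline{u'(x')}\,dr\,dr'\,d\ell=\langle\Op(A)u,u'\rangle_{L^2(dx)} .
\end{equation}
Here $A(x,0,\vartheta)$ is a positive multiple of $a(\ell,x,x)$, where $\ell$ has direction $\vartheta$ at $x$.

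We will use Lemma \ref{lem:dom} once at each depth $h$. The resulting error terms are measured by the following weak norms. Given $K\in\Nm$ and $R\ge1$, set
\[
|\psi|_{h,K}=\sum_{i+|J|\le K}h^{i+|J|/2}\|\partial_\rho^iY^J\psi\|_{L^2},\qquad
[u]_h=\sup\Big|\int u\cdot\overline\psi\,dx\Big| .
\]
The supremum is over smooth $\psi$ supported in $\{|\rho|\le Rh\}$ with $|\psi|_{h,K}\le1$.

\begin{lemma}\label{lem:weak}
There is $K\in\Nm$, depending only on $\gamma$, with the following property. For all $R\ge1$ and $h_0\le\sigma_0/R$, there is $C$ such that
\[
\|u\|^2_{H^{-1}(\Rm^n)}+\sum_{h\le h_0}h^{1-\beta}[u]_h^2\le C\,E(u)^2,\qquad u\in C_c^\infty(M^\circ).
\]
\end{lemma}

Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\chi(2^j\,\cdot)=1$ on $(0,\infty)$. Put $\chi_h=\chi(\sigma_2/h)$ and $\chi_\infty=1-\sum_{h\le h_0}\chi_h$.

\begin{lemma}\label{lem:local}
Given $a$ and $K\ge1$, there are $R\ge1$, a dyadic $h_0\le\sigma_0/R$ and $C$ such that, for all $h\le h_0$,
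\begin{align*}
|Q_{\chi_ha}(f,f')|&\le Ch^{-\beta}e_h(u)\,e_h(u'),& e_h(u)^2&=\int_{h/R\le\sigma\le Rh}|Iu|^2d\ell+h[u]_h^2,\\
|Q_{\chi_\infty a}(f,f')|&\le C\,e_\infty(u)\,e_\infty(u'),& e_\infty(u)^2&=E(u)^2+\|u\|_{H^{-1}}^2 .
\end{align*}
\end{lemma}

By Lemma \ref{lem:weak}, we have $e_\infty(u)^2+\sum_{h\le h_0}h^{-\beta}e_h(u)^2\le CE(u)^2$. Summing the estimates of Lemma \ref{lem:local} with the Cauchy--Schwarz inequality proves Proposition \ref{prop:comp}.

\subsection{Proofs of intermediate lemmas}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
The symbol of $\Op(A)$ is $\int\widehat A(x,\vartheta\cdot\xi,\vartheta)\,d\vartheta$, where $\widehat A(x,\eta,\vartheta)=\int e^{iq\eta}A\,dq$ is a Schwartz function of $\eta$. Near $\{\vartheta\perp\xi\}$, use $\vartheta\cdot\xi/|\xi|$ as a coordinate and expand in it by Taylor's formula. This yields a classical expansion with the stated leading term. Each term involves only the jet of $A$ on $\{q=0,\ \vartheta\perp\xi\}$, and each remainder estimate involves finitely many derivatives of $A$.

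Let $\Gamma$ be the closed conic set of $(x,\xi)$ such that $\xi\perp\vartheta$ for some $(x,\vartheta)\in\cK$. By (i), the symbol of $\Op(A_1)$ decays rapidly off $\Gamma$, uniformly in $A_1$. By (ii), $\Op(A_2)$ is uniformly elliptic on a fixed conic neighborhood $\Gamma'$ of $\Gamma$. Choose $B\in\Psi^0$ that is microlocally the identity near $\Gamma$ and has microsupport in $\Gamma'$. The symbol calculus and the microlocal parametrix construction give
\[
\Op(A_1)=B^*\Op(A_1)B+R_1,\qquad B=B'\Op(A_2)+R_2 .
\]
Here $B'$ lies in a bounded subset of $\Psi^1$, and $R_1,R_2$ lie in a bounded set of smoothing operators. Hence
\[
|\langle\Op(A_1)u,u'\rangle|\le C\big(\|\Op(A_2)u\|_{H^{1/2}}+\|u\|_{H^{-K}}\big)\big(\|\Op(A_2)u'\|_{H^{1/2}}+\|u'\|_{H^{-K}}\big).
\]
By (iii) and the Cauchy--Schwarz inequality, $|\langle\Op(A_2)u,\phi\rangle|^2\le C\langle\Op(A_2)u,u\rangle\|\phi\|^2_{H^{-1/2}}$. Therefore $\|\Op(A_2)u\|^2_{H^{1/2}}\le C\langle\Op(A_2)u,u\rangle$. Finally, choose $\zeta$ with $\Op(A_i)=\zeta\Op(A_i)\zeta$ for all the amplitudes considered, and replace $u,u'$ by $\zeta u,\zeta u'$.
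\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
The transforms in this proof are taken on $M_1$, and they act on functions supported in fixed compact subsets of $M_1^\circ$. The adjoint $I^*$ is taken for the measures $dx$ and $d\ell$.

By \eqref{eq:polar} and Lemma \ref{lem:dom}, $I_b^*I_b$ has order $-1$ for any smooth $b$. So $I_b\colon H^{-1/2}\to L^2(\cG_1)$ is bounded. Differentiating under the integral shows that $I_b\colon H^{1/2}\to H^1$ is bounded. By interpolation, so is $I_b\colon H^{-1/4}\to H^{1/4}$.

\emph{Step 1: a right inverse of $I^*$.} Place $M_1$ in a flat torus. Take a real $\zeta_1\in C_c^\infty(M_1^\circ)$ equal to $1$ near $M$, and a smooth $\zeta_2\ge0$ whose zero set is exactly $M$. The operator
\[
\mathcal P=\zeta_1I^*I\zeta_1+\zeta_2(1-\Delta)^{-1/2}\zeta_2
\]
is symmetric, and elliptic of order $-1$. An element $\phi$ of its kernel is smooth and satisfies $\zeta_2\phi=0$ and $I\zeta_1\phi=0$. Thus $\phi$ is supported in $M$, and it vanishes by the injectivity assumption. So $\mathcal P$ has an inverse in $\Psi^1$.

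Set $P=\zeta_1\mathcal P^{-1}\zeta_1$. Then $I^*IP\varphi=\varphi$ on $M$ for every smooth $\varphi$. Consequently
\begin{equation}\label{eq:dual}
\int u\cdot\overline\varphi\,dx=\int_\cG Iu\cdot\overline{IP\varphi}\,d\ell .
\end{equation}
By Hardy's inequality in $H^{1/4}$,
\begin{equation}\label{eq:hardy}
\|\sigma^{-1/4}IP\varphi\|_{L^2(\cG)}\le C\|IP\varphi\|_{H^{1/4}}\le C\|\varphi\|_{H^{3/4}} .
\end{equation}
Since $\sigma^{1/2}\le C\sigma^{-\beta}$ on $\cG$, \eqref{eq:dual} and \eqref{eq:hardy} give $\|u\|_{H^{-1}}\le CE(u)$.

\emph{Step 2: decay of $IP\varphi$ in $\sigma$.} For $h\le1$, define
\[
\|\phi\|_{h,K}=\sum_{i+|J|+|s|\le K}h^{s-i+|J|/2}\,\|\rho^iY^J\phi\|_{H^s},\qquad s\in\mathbb Z,\ i\ge0 .
\]
Below, $K'$ denotes an integer, independent of $h$, that may grow from line to line. If $B\in\Psi^l$, $l\in\mathbb Z$, has compactly supported kernel, then
\begin{equation}\label{eq:mol}
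\|\rho\phi\|_{h,K}\le Ch\|\phi\|_{h,K'},\quad \|Y_{jk}\phi\|_{h,K}\le Ch^{-1/2}\|\phi\|_{h,K'},\quad \|B\phi\|_{h,K}\le Ch^{-l}\|\phi\|_{h,K'} .
\end{equation}
The first two bounds hold because $Y_{jk}\rho=0$. For the third, commute to write $\rho^iY^JB$ as a sum of terms $B'\rho^{i'}Y^{J'}$, with $i'\le i$, $|J'|\le|J|$ and $B'\in\Psi^{l-i+i'}$.

We claim that for all smooth $b$ and all $j\ge0$,
\begin{equation}\label{eq:Sj}
\|I_{b(X\rho)^j}\phi\|_{L^2}\le Ch^{(j+1)/2}\|\phi\|_{h,K'} .
\end{equation}
For $j=0$, this follows from $\|\phi\|^2_{H^{-1/2}}\le\|\phi\|_{H^{-1}}\|\phi\|_{L^2}$.

Let $j\ge1$. Inserting $(1-\Delta)(1-\Delta)^{-1}$ and a cutoff, write $\phi=\phi_0+\sum_{k=1}^n\partial_k\phi_k$. Each $\phi_k$ is the image of $\phi$ under an operator of order $-1$ with kernel compactly supported in $M_1^\circ\times M_1^\circ$. So $\|\phi_k\|_{h,K}\le Ch\|\phi\|_{h,K'}$. We apply \eqref{eq:ibp} to the terms $\partial_k\phi_k$. What remains is of two kinds:
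\begin{itemize}
\item transforms of $\phi_0$ and $Y_{ik}\phi_k$, with weights divisible by $(X\rho)^{j-1}$;
\item transforms of $\phi_k$, with weights divisible by $(X\rho)^{\max(j-2,0)}$.
\end{itemize}
By induction and \eqref{eq:mol}, they contribute at most $h^{j/2}\cdot h^{1/2}$ and $h^{(j-1)/2}\cdot h$ respectively. This proves \eqref{eq:Sj}.

The functions $\rho$ and $X\rho$ vanish simultaneously only on $\partial_0SM$. By \eqref{eq:morse} and a partition of unity, $\sigma=b'\rho+b''(X\rho)^2$ on $SM_1^\circ$, with $b',b''$ smooth. Since $\sigma$ is constant along geodesics, there are smooth $b_i$ with
\[
\sigma^jIP\varphi=\sum_{i=0}^jI_{b_i(X\rho)^{2i}}(\rho^{j-i}P\varphi).
\]
Fix an integer $j\ge1$ with $2j>\beta$. By \eqref{eq:hardy}, \eqref{eq:mol} and \eqref{eq:Sj}, there is $K$, depending only on $j$, such that
\begin{equation}\label{eq:two}
\|(h/\sigma)^{1/4}IP\varphi\|_{L^2(\cG)}+\|(\sigma/h)^jIP\varphi\|_{L^2(\cG)}\le Ch^{-1/2}\|\varphi\|_{h,K} .
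\end{equation}

\emph{Step 3: correcting a test function outside $M$.} Let $\psi$ be supported in $\{|\rho|\le Rh\}$. Choose $e_0,\dots,e_{K-1}\in C_c^\infty((-1,0))$ with $\int\eta^{i'}e_i(\eta)\,d\eta=\delta_{ii'}$ for $0\le i'<K$. Put
\[
\varphi(\rho,y)=\psi(\rho,y)-\sum_{i<K}e_i(\rho/h)\int\eta^i\,\psi(h\eta,y)\,d\eta .
\]
Then $\varphi=\psi$ on $M$, $\varphi$ is supported in $\{|\rho|\le Rh\}$, and $|\varphi|_{h,K}\le C|\psi|_{h,K}$. Moreover $\int\rho^i\varphi\,d\rho=0$ for all $y$ and all $i<K$.

We claim that $\|\varphi\|_{h,K}\le C|\psi|_{h,K}$. The terms with $s\ge0$ are bounded directly. If $s<0$, then $\rho^iY^J\varphi$ has at least $|s|$ vanishing moments in $\rho$. So it equals $\partial_\rho^{|s|}\varphi'$, where $\varphi'$ is supported in $\{|\rho|\le Rh\}$ and $\|\varphi'\|_{L^2}\le Ch^{|s|}\|\rho^iY^J\varphi\|_{L^2}$. This bounds its $H^s$ norm as required.

\emph{Step 4: summation.} Since $u$ is supported in $M$, it has the same pairing with $\psi$ and with $\varphi$. Split the right side of \eqref{eq:dual} at $\sigma=h$, and use \eqref{eq:two}. This gives
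\[
h[u]_h^2\le C\int_\cG\min\big((\sigma/h)^{1/2},(h/\sigma)^{2j}\big)|Iu|^2\,d\ell .
\]
As $-\frac12<\beta<2j$, we have $\sum_hh^{-\beta}\min((\sigma/h)^{1/2},(h/\sigma)^{2j})\le C\sigma^{-\beta}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $h=\epsilon^2$. Fix a smooth real function $\chi_+$ equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$.

\emph{Step 1: rescaling.} For $O\in SO(n)$, introduce coordinates $\hat x=(\hat\rho,\hat y)\in\Rm\times\Rm^{n-1}$ and a time variable $\hat r$ by
\[
\rho=\epsilon^2\hat\rho,\qquad y=O\big(\epsilon\hat y,\sqrt{1-\epsilon^2|\hat y|^2}\big),\qquad r=\epsilon\hat r .
\]
We work in a fixed bounded range of these variables. For either metric, write the rescaled velocity as $d\hat x/d\hat r=c\,(p,w)$, with $p\in\Rm$ and $w\in\Sm^{n-2}$. The factor $c>0$ is fixed by the unit speed condition.

The true velocity $v$ has $\rho$-component $\epsilon cp$ and tangential component $cw$. The geodesic equations become
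\[
\frac{d^2\hat\rho}{d\hat r^2}=\nabla^2\rho(v,v),\qquad\frac{d^2\hat y}{d\hat r^2}=O(\epsilon),
\]
with right sides that are smooth in all variables and in $(O,\epsilon)$, up to $\epsilon=0$. At $\epsilon=0$ the solutions are the parabolas
\[
\hat r\mapsto\hat x+c\hat r\,\big(p-c\hat r\kappa(w),\,w\big).
\]
Here $c$ depends only on $O$ and $w$, and $\kappa$ is a quadratic form, positive definite by strict convexity.

Write the point reached at time $\hat r$ as $\hat x+q\vartheta$, with $q/\hat r>0$ and $\vartheta\in\Sm^{n-1}$. At $\epsilon=0$, the map $(\hat r,p,w)\mapsto(q,\vartheta)$ is a diffeomorphism onto $\Rm\times(\Sm^{n-1}\setminus\{(\pm1,0)\})$. Hence, on any fixed compact set, it is an embedding for small $\epsilon$, with uniformly smooth inverse. At $\hat r=0$ we have $\vartheta=(p,w)/|(p,w)|$ for every $\epsilon$.

Two more facts are needed. The Liouville measure times $dr$ equals $\epsilon^{n+3}\,d\hat x\,dp\,dw\,d\hat r$ times a positive factor that is smooth up to $\epsilon=0$. And by \eqref{eq:morse},
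\begin{equation}\label{eq:hatz}
\hat z:=z/\epsilon=-\frac{cp}{2Xz},\qquad \sigma/h=\hat\rho+\hat z^2,\qquad\hat z^2\asymp p^2 .
\end{equation}
In particular $\hat z$ and $\sigma/h$ are smooth up to $\epsilon=0$, and so is the rescaled position of the apex. The same holds for $g_2$.

\emph{Step 2: one box.} Take a maximal $\epsilon$-separated set $\{y_\nu\}\subset\Sm^{n-1}$. Take a partition of unity $\{\theta_\nu\}$ with $\theta_\nu$ supported within $2\epsilon$ of $y_\nu$ and with derivatives of order $l$ of size $O(\epsilon^{-l})$. Let $\chi_{h,\nu}$ be $\chi_h$ times the value of $\theta_\nu$ at the angular position of the apex of the $g_2$-geodesic. Use the rescaled coordinates centered at $y_\nu$, and let $\hat u_\nu$ denote $u$ in these coordinates.

Extend $a$ smoothly to $\lambda,\lambda'\in\Rm$. Multiply it by $\chi_+(\hat\rho/\delta)\chi_+(\hat\rho'/\delta)$, where $\delta\in(0,1]$ is chosen below. This does not change the form, since $u$ and $u'$ are supported in $M$. On the support of the resulting amplitude we have $\frac12\le\sigma_2/h\le2$ and $\hat\rho,\hat\rho'\ge-1$. So all the rescaled variables are bounded there, and $\lambda,\lambda'$ are uniformly smooth functions of them. By Step 1,
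\[
Q_{\chi_{h,\nu}a}(f,f')=h^{-\beta}\epsilon^{n+3}\langle\Op(A_1)\hat u_\nu,\hat u'_\nu\rangle,
\]
where $A_1$ lies in a bounded subset of $C_c^\infty$ as $h$ and $\nu$ vary. By \eqref{eq:hatz}, condition (i) of Lemma \ref{lem:dom} holds for
\[
\cK=\{\hat\rho\ge-\delta,\ |\hat y|\le C_0,\ C_0^{-1}\le|\hat\rho|+p^2\le C_0\},
\]
with $C_0$ independent of $\delta$.

Now consider the $g_1$-geodesic through a point of $\cK$, with the given direction. By \eqref{eq:hatz}, it satisfies $\sigma/h\ge c_1(|\hat\rho|+p^2)-2\delta$, with $c_1>0$ independent of $\delta$. Fix $\delta$ small. Then, for some $C_1$, all these geodesics satisfy $C_1^{-1}\le\sigma/h\le C_1$ and have apex at angular distance at most $C_1\epsilon$ from $y_\nu$.

Let $0\le\widetilde\chi_{h,\nu}\le1$ be a cutoff on $\cG$, uniformly smooth after rescaling. We take it equal to $1$ on the set just described, and supported in the same set with $2C_1$ in place of $C_1$. Define $A_2$, as in Step 1, by
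\[
\epsilon^{n+3}\langle\Op(A_2)\hat\phi,\hat\phi\rangle=\int\widetilde\chi_{h,\nu}\,\big|I\big(\chi_+(\hat\rho+1)\phi\big)\big|^2d\ell .
\]
These amplitudes also form a bounded set. They satisfy (iii), and they satisfy (ii) because $W$ is invertible. For $h_0$ small, Lemma \ref{lem:dom} gives $|Q_{\chi_{h,\nu}a}(f,f')|\le Ch^{-\beta}e_{h,\nu}(u)e_{h,\nu}(u')$, where
\[
e_{h,\nu}(u)^2=\int\widetilde\chi_{h,\nu}|Iu|^2d\ell+\epsilon^{n+3}\|\zeta\hat u_\nu\|^2_{H^{-K}} .
\]

\emph{Step 3: summing the boxes at depth $h$.} Choose $R\ge2C_1$ with $|\hat\rho|\le R$ on $\supp\zeta$, and decrease $h_0$ if needed. The cutoffs $\widetilde\chi_{h,\nu}$ have bounded overlap. It therefore suffices to show that
\[
S:=\epsilon^{n+1}\sum_\nu\|\zeta\hat u_\nu\|^2_{H^{-K}}\le C[u]_h^2 .
\]
Let $\psi_\nu$ be the function $\zeta(1-\Delta)^{-K}(\zeta\hat u_\nu)$, transported back to $M_1$ and multiplied by the uniformly smooth factor $\epsilon^{n+1}d\hat x/dx$. Let $\psi=\sum_\nu\psi_\nu$. Then $\int u\cdot\overline\psi\,dx=S$. The supports of the $\psi_\nu$ have bounded overlap, so $|\psi|^2_{h,K}\le CS$. Thus $S\le C[u]_hS^{1/2}$, and the first estimate of the lemma follows.

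\emph{Step 4: the remaining piece.} The amplitude $\chi_\infty\sigma_2^{-\beta}a$ is smooth and supported in $\{\sigma_2\ge h_0\}$. Extend it smoothly to triples in $M_1^\circ$, keeping this support condition, and cut it off to $\rho(x),\rho(x')\ge-\delta$ for a new $\delta>0$. By \eqref{eq:polar} we obtain an operator $\Op(A_1)$ that satisfies (i) with $\cK=\{\rho\ge-\delta,\ \sigma_2\ge h_0\}$.

Over $M$, both $\sigma$ and $\sigma_2$ vanish exactly on the directions tangent to $\partial M$. By compactness, $\sigma\ge c>0$ on $\cK$ if $\delta$ is small. Take $\Op(A_2)=\zeta_1I^*\widetilde\chi I\zeta_1$. Here $\zeta_1\in C_c^\infty(M_1^\circ)$ is real and equals $1$ on $\{\rho\ge-\delta\}$, and $\widetilde\chi\ge0$ equals $1$ on $\{\sigma\ge c\}$ and is supported in $\{\sigma\ge c/2\}$. Lemma \ref{lem:dom} gives the second estimate.
\end{proof}

\section{Isomorphism properties -- Proof of Theorems \ref{thm:smooth}--\ref{thm:weights}}\label{sec:iso}

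\subsection{Outline of the proof}

Write $\|\cdot\|_\pm=\|\cdot\|_{0,\pm}$; these two norms are dual to each other. We apply Proposition \ref{prop:comp} in both directions between $g$ and the Euclidean metric, and also with both metrics Euclidean. For $N$ as in \eqref{eq:reduction}, and for every form $Q_a$ of either metric, this gives
\begin{equation}\label{eq:coercive}
|Q_a(f,f')|\le C\|f\|_+\|f'\|_+,\qquad\langle Nf,f\rangle_H\ge c\|f\|_+^2 .
\end{equation}
For smooth $f$, let $|f|_{l,\pm}=\sum_{|J|\le l}\|V^Jf\|_\pm$. We first record some properties of the scales.

\begin{lemma}\label{lem:scales}
(a) $\bigcap_s\cH^s_\pm=C^\infty(M)$, with equal topologies.

(b) If $D\in\Diff^l$, then $\|Df\|_\pm\le C|f|_{l,\pm}\le C'\|f\|_{l,\pm}$.

(c) Multiplication by a smooth function is bounded on each $\cH^s_\pm$.
\end{lemma}

The next two lemmas hold for any simple metric and all smooth $f,f'$. Adjoints are taken in $H$.

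\begin{lemma}\label{lem:lift}
Let $V$ be a real vector field tangent to $\partial M$, and let $a\in C^\infty(\cZ)$. There is $a'\in C^\infty(\cZ)$ such that $Q_a(f,V^*f')=Q_a(Vf,f')+Q_{a'}(f,f')$.
\end{lemma}

\begin{lemma}\label{lem:intertwine}
There is a differential operator $\cT$ on $\cG$, symmetric on $C^\infty(\cG)$ for the measure $\sigma^\beta d\ell$, with the following property. For every smooth $b$, the difference $\cT T_b-T_b\cL$ is a finite sum of operators $T_{b'}D$, with $b'$ smooth and $D\in\Diff^2$.
\end{lemma}

Let $\cN$ be the linear span of the operators $T_{b'}^*T_b$ of the two metrics. It contains
\[
N_\theta=(1-\theta)N_e+\theta N,\qquad0\le\theta\le1 .
\]
The constants below are uniform in $\theta$, because $N_\theta$ is affine in $\theta$. By \eqref{eq:coercive}, $\|f\|_+\le C\|N_\theta f\|_-$.

\paragraph{Tangential estimates.} Let $A\in\cN$. Applying Lemma \ref{lem:lift} repeatedly, we see that $\langle V^JAf-AV^Jf,f'\rangle_H$ is a sum of terms $Q_a(V^{J'}f,f')$ with $|J'|<|J|$. By \eqref{eq:coercive},
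\[
\|V^JAf-AV^Jf\|_-\le C|f|_{|J|-1,+} .
\]
Induction on $l$ gives
\begin{equation}\label{eq:tang}
|Af|_{l,-}\le C|f|_{l,+},\qquad|f|_{l,+}\le C|N_\theta f|_{l,-} .
\end{equation}

\paragraph{Estimates for powers of $\cL$.} For $j\ge1$, let $\mathcal R_j$ be the span of the operators
\[
DAD'\cL^i,\qquad A\in\cN,\quad 0\le i<j,\quad D\in\Diff^l,\quad D'\in\Diff^{l'},\quad l+l'\le2(j-i).
\]
By Lemma \ref{lem:intertwine} and its adjoint, both $\cL T_{b'}^*T_b$ and $T_{b'}^*T_b\cL$ equal $T_{b'}^*\cT T_b$ modulo $\mathcal R_1$. Hence $[\cL,\cN]\subset\mathcal R_1$. Together with \eqref{eq:LD}, this shows that $\cL\mathcal R_j\subset\mathcal R_{j+1}$. We also have $\mathcal R_1\cL^j\subset\mathcal R_{j+1}$. By induction, $[\cL^j,A]\in\mathcal R_j$ for all $A\in\cN$.

By Lemma \ref{lem:scales}(b) and the first estimate in \eqref{eq:tang},
\begin{equation}\label{eq:comm}
|\cL^jAf-A\cL^jf|_{l,-}\le C\sum_{i<j}|\cL^if|_{l+2(j-i),+} .
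\end{equation}
Now apply the second estimate in \eqref{eq:tang} to $\cL^jf$, and use \eqref{eq:comm}. By induction on $j$, for all $l$ at once,
\begin{equation}\label{eq:apriori}
|\cL^jf|_{l,+}\le C\sum_{i\le j}|\cL^iN_\theta f|_{l+2(j-i),-} .
\end{equation}
Take $l=0$ in \eqref{eq:comm} and \eqref{eq:apriori}. Since $\|\cL^if\|_{s,\pm}=\|f\|_{s+2i,\pm}$, Lemma \ref{lem:scales}(b) yields
\begin{equation}\label{eq:twosided}
C^{-1}\|f\|_{2j,+}\le\|N_\theta f\|_{2j,-}\le C\|f\|_{2j,+},\qquad f\in C^\infty(M),\quad j\ge0 .
\end{equation}

\paragraph{Conclusion.} By density, $N_\theta$ extends to an affine family of bounded operators $\cH^{2j}_+\to\cH^{2j}_-$ that is uniformly bounded below. At $\theta=0$ the operator is unitary. By the method of continuity, $N\colon\cH^{2j}_+\to\cH^{2j}_-$ is an isomorphism for every $j\ge0$. The inverses for different $j$ agree, because $N$ is injective on $\cH^0_+$. By Lemma \ref{lem:scales}(a), $N$ is an isomorphism of $C^\infty(M)$.

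The operators $N$ and $N^{-1}$ are symmetric on $C^\infty(M)$. Duality therefore gives their boundedness at the orders $s=-2j$, and interpolation gives it at all $s\in\Rm$. The outer factors in \eqref{eq:reduction} are smooth and positive, so they are isomorphisms of each space by Lemma \ref{lem:scales}(c).

Finally, the measures $\mu^{-2\gamma}d\Sigma$ and $\sigma^{-\beta}d\ell$ are comparable. So \eqref{eq:stab} and its weighted version follow from \eqref{eq:coercive} and Lemma \ref{lem:scales}(c). This proves Theorems \ref{thm:smooth}, \ref{thm:scale} and \ref{thm:weights}.

\subsection{Proofs of remaining lemmas}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
(a) Let $p$ be a polynomial of degree at most $k$. Markov's inequality on the ball gives $\|\nabla p\|_{L^\infty}\le Ck^2\|p\|_{L^\infty}$. Hence $|p|\ge\frac12\|p\|_{L^\infty}$ on the intersection of $\Bm$ with a ball of radius $c(k+1)^{-2}$ centered in $\Bm$. This set has $\rho^\gamma dx$-measure at least $c(k+1)^{-2k_0}$, where $k_0=n+\max(\gamma,0)$. Therefore
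\begin{equation}\label{eq:markov}
\|p\|_{C^l(\Bm)}\le C_l(k+1)^{k_0+2l}\|p\|_H .
\end{equation}
So if $\|f_k\|_H$ decays rapidly, then $\sum f_k$ converges in $C^\infty(\Bm)$. Conversely, $\|f\|_{\wtH^{2j,\gamma}}=\|\cL^jf\|_H$ for smooth $f$. Thus $\bigcap_s\wtH^{s,\gamma}=C^\infty(\Bm)$, with equal topologies.

Lemma \ref{lem:weak} for the Euclidean metric gives $|\langle f,p\rangle_H|\le C\|f\|_+\|p\|_{C^1}$, first for $f\in C_c^\infty(M^\circ)$ and then for $f\in H$ by density. Take $f=p\in\cV_k$ and use \eqref{eq:markov}. We get $c(k+1)^{-2k_0-4}\le N_e\le C$ on $\cV_k$. So the scales $\cH^s_\pm$ and $\wtH^{s,\gamma}$ embed in each other with a fixed shift of the index, which proves (a).

(b) For smooth $c$, the quantity $\|cf\|_+^2$ is a Euclidean form $Q_a(f,f)$. By \eqref{eq:coercive}, multiplication by $c$ is bounded for $\|\cdot\|_+$, and by duality for $\|\cdot\|_-$. Since $D=\sum_{|J|\le l}c_JV^J$ with smooth $c_J$, the first inequality follows.

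The spaces $\cV_k$ are mutually orthogonal in $\cH^s_\pm$. Multiplication by $x_i$ maps $\cV_k$ into $\cV_{k-1}\oplus\cV_k\oplus\cV_{k+1}$, and by the above its blocks are uniformly bounded for $\|\cdot\|_\pm$. The blocks of $[\cL,x_i]$ are those of $x_i$ multiplied by $\Lambda_{k'}^2-\Lambda_k^2=O(\Lambda_k)$. From \eqref{eq:L},
\[
[\cL,x_i]=-2V_i+(2\gamma+n+1)x_i .
\]
Hence $V_i\colon\cH^{s+1}_\pm\to\cH^s_\pm$ is bounded for all $s$. This gives the second inequality.

(c) By \eqref{eq:LD}, $\cL^jc\in\sum_{i\le j}\Diff^{j-i}\cL^i$. So (b) gives boundedness for $s=2j$. Duality and interpolation give it for all $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Extend $V$ with compact support in $M_1^\circ$, and let $\Phi_\theta$ be its flow. Parametrize the triples $(\ell,x,x')$ in $M_1^\circ$ by $(x,v,r)$, where $x'=\exp_x(rv)$. By simplicity, the vector
\[
w=r^{-1}\exp^{-1}_{\Phi_\theta(x)}\Phi_\theta(x')
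\]
is smooth and nonzero, including at $r=0$. So $(x,v,r)\mapsto(\Phi_\theta(x),w/|w|,r|w|)$ is a smooth flow on triples. Its generator $\widehat V$ acts as $V$ on functions of $x$, and also on functions of $x'$.

We show that $\widehat V$ is smooth on $\cZ$ and tangent to all its faces. Where $\sigma>0$, this holds because $V\rho\in\rho\,C^\infty$. Near $\sigma=0$, use the smooth coordinates $(\sigma,\omega,z,z')$ on triples. By \eqref{eq:morse}, there are smooth $c,c'$ with
\[
\widehat V\sigma-2z\widehat Vz=c\,(\sigma-z^2),\qquad\widehat V\sigma-2z'\widehat Vz'=c'(\sigma-z'^2).
\]
Subtract these equations, and differentiate in $z$ or in $z'$ at $\sigma=z=z'=0$. We find that $\widehat Vz$ and $\widehat Vz'$ vanish on $\{\sigma=z=z'=0\}$. They therefore belong to $\sqrt\sigma\,C^\infty(\cZ)$, and the first equation then gives $\widehat V\sigma\in\sigma\,C^\infty(\cZ)$.

Consequently $\widehat V\sqrt\sigma\in\sqrt\sigma\,C^\infty(\cZ)$, and $\widehat V\lambda$, $\widehat V\lambda'$ are smooth on $\cZ$. Since $\rho(x)=\sigma(1-\lambda^2)$ and $\rho(x')=\sigma(1-\lambda'^2)$, the field $\widehat V$ is also tangent to the faces $\lambda=\pm1$ and $\lambda'=\pm1$.

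The measure in \eqref{eq:Q} is a smooth positive density times powers of boundary defining functions of $\cZ$, with exponents greater than $-1$. Near $\sigma=0$, these powers are $(\sqrt\sigma)^{2\beta+1}(1-\lambda^2)^\gamma(1-\lambda'^2)^\gamma$. So $\widehat V$ has smooth divergence for this measure, and integration by parts produces no boundary terms. We obtain
\[
Q_a(Vf,f')+Q_a(f,Vf')=-Q_{\widehat Va+a\operatorname{div}\widehat V}(f,f').
\]
Since $V^*+V$ is multiplication by a smooth function, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:intertwine}]
Call a finite sum of operators $T_{b'}D$, $D\in\Diff^2$, a \emph{remainder}. Take a real $\chi_0\in C_c^\infty([0,\sigma_0))$ equal to $1$ near $0$. Write $d\ell=\varrho\,d\sigma\,d\omega$ with $\varrho$ smooth and positive, and set
\[
\cT=-4\varrho^{-1}\sigma^{-\beta}\partial_\sigma\big(\chi_0\varrho\,\sigma^{\beta+1}\partial_\sigma\big)=-4\chi_0\big(\sigma\partial_\sigma^2+(\beta+1)\partial_\sigma\big)+c\,\sigma\partial_\sigma .
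\]
Here $c$ is smooth and supported in $\{\sigma<\sigma_0\}$. The operator $\cT$ is symmetric because $\beta+1>0$.

The mean $\mathsf M$ from \eqref{eq:mean} satisfies
\begin{equation}\label{eq:darboux}
4\big(\sigma\partial_\sigma^2+(\beta+1)\partial_\sigma\big)\mathsf MF=\mathsf M(4L_0+\partial_z^2)F,\qquad\sigma\partial_\sigma\mathsf MF=\mathsf M\big(\rho\partial_\rho+\tfrac12z\partial_z\big)F .
\end{equation}
The first identity is Darboux's equation for spherical means, and the second is the chain rule. To check the first, it suffices by approximation to consider monomials in $(\rho,z)$. Both sides vanish on odd powers of $z$. For $F=\rho^iz^{2j}$, we have $\mathsf MF=B(i+\gamma+1,j+\frac12)\,\sigma^{i+j}$, with $B$ the Beta function. Both sides then equal $4(i+j)(i+j+\beta)\,\sigma^{-1}\mathsf MF$.

In the coordinates $(\rho,\omega,z)$, a function $f$ on $M$ reads $f(\rho,y(\rho,\omega,z))$. On such functions, $\partial_z$ acts as a combination of the $Y_{jk}$ with smooth coefficients. Likewise, $\partial_\rho$ acts as the derivative $\partial_\rho$ of $M$ plus such a combination. For $F=bf/Xz$, it follows from \eqref{eq:L0} that
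\[
(4L_0+\partial_z^2)F+\frac{b\,\cL f}{Xz}\qquad\text{and}\qquad\big(\rho\partial_\rho+\tfrac12z\partial_z\big)F
\]
are sums of terms $b'Df$, with $b'$ smooth and $D\in\Diff^2$. By \eqref{eq:darboux}, $\cT T_b-T_{\chi_0b}\cL$ is a remainder.

It remains to show that $T_{(1-\chi_0)b}\cL$ is a remainder. The weight $(1-\chi_0)b$ vanishes near $\partial_0SM$, so it can be written as $b_0\rho+b_1X\rho$ with $b_0,b_1$ smooth. The term $T_{b_0}\rho\cL$ is a remainder because $\rho\cL\in\Diff^2$. For the other term, \eqref{eq:L} reduces the question to
\[
\sigma^{-\beta}I_{b_1X\rho}\,\partial_k\phi_k,\qquad\phi_k=\rho^{\gamma+1}\partial_kf .
\]
Since $\gamma>-1$, $\phi_k$ vanishes on $\partial M$, and \eqref{eq:ibp} applies. It expresses this quantity through operators $T_{b'}$ applied to $\rho\partial_kf$ and $Y_{jk}\rho\partial_kf$. This is again a remainder.
\end{proof}

\subsection{Proofs of the corollaries}

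\begin{proof}[Proof of Corollary \ref{cor:range}]
Call $\psi'$ \emph{null} if it lies in $t^{2\gamma+1}C^\infty_{\alpha,+}$ and $I_0^\sharp t^{-2\gamma-1}\psi'=0$. By Santal\'o's formula, the range is orthogonal to every null $\psi'$.

Conversely, let $\psi\in t^{2\gamma+1}C^\infty_{\alpha,+}$. Then $I_0^\sharp t^{-2\gamma-1}\psi$ is smooth. By Theorem \ref{thm:smooth}, there is a smooth $f$ such that $\psi'=\psi-I_0d^\gamma f$ is null. If $\psi$ is orthogonal to $\psi'$, then $\psi'$ is orthogonal to itself, so $\psi'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
Put $a_1=\min(1,1+\gamma)$ and $a_2=\max(1,1+\gamma)$. By \eqref{eq:eig}, we have $c\Lambda_k^{-a_2}\le N_e\le C\Lambda_k^{-a_1}$ on $\cV_k$. The upper bound follows from Theorem \ref{thm:scale} at the order $s-a_1/2$, and the lower bound from the same theorem at the order $s-a_2/2$. For $\gamma=0$ we have $N_e=4\pi\cL^{-1/2}$, so $\cH^s_\pm=\wtH^{s\mp1/2,0}$. This gives the last claim.
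\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:att}]
Extend $\Theta$ to a skew-Hermitian attenuation with compact support in $M_1^\circ$. Solve $XW=W\Theta$ with $W=\mathrm{Id}$ on $\partial_+SM_1$. Then $W$ is smooth and unitary on $SM$, and $I^\Theta=W^{-1}|_{\partial_+SM}\,I_W$. Hence $(I^\Theta)^\sharp t^{-1}I^\Theta=I_W^\sharp t^{-1}I_W$. On a simple surface, $I^\Theta$ is injective on $C^\infty(M;\Cm^m)$ by \cite{PSU12}. Theorem \ref{thm:weights} with $\gamma=0$ completes the proof.
\end{proof}

\end{document}
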